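\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Mat}{\operatorname{Mat}}

\title{Sums of Graph Motives at Fixed Loop Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

The Feynman integral of a graph $\Gamma$ is a period attached to a projective hypersurface $X_\Gamma$ \cite{BEK}. Let $k$ be a field of characteristic zero, and call an element of $K_0(Var_k)\otimes\Q$ {\it Tate} if it is a polynomial in $[\A^1_k]$. Belkale and Brosnan \cite{BB} proved that $[X_\Gamma]$ need not be Tate. Explicit graphs with nonpolynomial point counts were found by Doryn \cite{D1}, Schnetz \cite{S}, and Brown and Schnetz \cite{BS}.

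Bloch \cite{B} discovered that the non-Tate parts can cancel in a sum. Let $S_{n,\ell}$ be the sum of the $[X_\Gamma]$ over the connected simple graphs of loop order $\ell$ on the vertex set $\{1,\dotsc,n\}$, so $0\le \ell\le\binom{n-1}{2}$. His theorem is that $\sum_\ell S_{n,\ell}\in\Z[\A^1_k]$. He asked whether there is a corresponding result for sums of a given loop order, since these are the sums that occur in physics. We show that the answer is no.

\begin{thm}\label{A}
(i) Let $n\ge9$ and $t\in\Q$. Then $\sum_\ell t^\ell S_{n,\ell}$ is Tate if and only if $t=0$ or $t=1$.

(ii) If $n\ge 9$ and $n-1\le\ell\le\binom{n-1}{2}$, then $S_{n,\ell}$ is not Tate.

(iii) For every $\ell\ge8$, there are only finitely many $n$ for which $S_{n,\ell}$ is Tate.

(iv) Replace each $X_\Gamma$ in $S_{n,\ell}$ by its open part $X^0_\Gamma$, where no coordinate vanishes. The resulting sum is not Tate for any $n\ge9$ and $8\le\ell\le\binom{n-1}{2}$.
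\end{thm}

In particular the hypersurface of the complete graph on $n\ge9$ vertices is not Tate, although the dual hypersurface is \cite{B}.

To sum over all graphs of a given loop order, let $\sG_\ell$ be the finite set of isomorphism classes of connected graphs with $\ell$ loops and all valences at least $3$. Multiple edges and tadpoles are allowed. With $n(\Gamma)$ the number of vertices and $g\in\Q^\times$ a coupling constant, put
$$T_\ell(g)=\sum_{\Gamma\in\sG_\ell}\frac{g^{n(\Gamma)}}{|\Aut\Gamma|}\,[X_\Gamma].$$

\begin{thm}\label{B}
(i) For every $g$, in particular for $g=1$, there are only finitely many $\ell$ for which $T_\ell(g)$ is Tate.

(ii) If $g<0$ (the sign in the Euclidean Feynman rules), then $T_\ell(g)$ is not Tate for any $\ell\ge8$.

(iii) There are infinitely many $\ell$ for which no choice of weights $w_\Gamma>0$ makes $\sum_{\sG_\ell}w_\Gamma[X_\Gamma]$ Tate.

(iv) For every $\ell\ge8$, and for $\ell=7$ when $k=\Q$, no choice of positive weights makes the sum over the $\ell$-loop four-point graphs of $\phi^4$ theory Tate. The same is true of the sum over the primitive ones.
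\end{thm}

All four statements remain true if one keeps only the one-particle irreducible graphs. For $\ell\le6$ every term in (iv) has a polynomial point count \cite{St}, so in this sense the bound $7$ is sharp.

The reason behind both theorems is a sign rule, Theorem \ref{sign}. A Frobenius eigenvalue of $p$-adic slope $2$, other than $p^2$, can enter the point count of the affine complement of $X_\Gamma$ only with the sign $(-1)^N$, where $N$ is the number of edges. Graphs with the same number of edges therefore cannot cancel it. The slope $2$ part of the count is a form of the $c_2$ invariant of \cite{S,BS}. We combine the congruences of that theory with the duality used by Bloch and with Deligne's integrality theorem.

Two ranges are not settled here. The exceptional $n$ in Theorem \ref{A}(iii) are not determined beyond $n=\ell+1$, where the slope $2$ part of the count vanishes. Nor do we determine the exceptional $\ell$ in Theorem \ref{B}(i) when $g>0$.

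\section{Basic Definitions}

Automorphisms of a graph act on its half-edges. For a connected graph $\Gamma$ with edge set $E$ we write $n$, $N=|E|$ and $\ell=N-n+1$ for the numbers of vertices, edges and loops. We call $\Gamma$ {\it log-divergent} if it is connected and $N=2\ell$, or equivalently $N=2(n-1)$. With external legs omitted, the four-point graphs of $\phi^4$ theory are the log-divergent graphs with all valences at most $4$. Put
$$\Psi_\Gamma=\sum_T\prod_{e\notin T}A_e,\qquad \Psi^\vee_\Gamma=\sum_T\prod_{e\in T}A_e,$$
where $T$ runs over spanning trees. Both vanish if $\Gamma$ is disconnected. The hypersurface $X_\Gamma$ is given by $\Psi_\Gamma=0$.

Let $p$ be an odd prime and $q=p^r$. Congruences below are asserted for all $r\ge1$. Let $y(\Gamma)$ and $y^\vee(\Gamma)$ count the $A\in\F_q^E$ with $\Psi_\Gamma(A)\ne0$ and with $\Psi_\Gamma^\vee(A)\neq0$. The substitution $A_e\mapsto A_e^{-1}$ shows that the two counts agree on $(\F_q^\times)^E$. Call the common value $y^0(\Gamma)$. Sorting points by their vanishing coordinates gives
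$$y(\Gamma)=\sum_Fy^0(\Gamma/F),\qquad y^\vee(\Gamma)=\sum_Dy^0(\Gamma-D).$$
Here and below $F$ runs over the forests in $\Gamma$ and $D$ over all sets of edges. Hence
\begin{equation}\label{pi}
\pi(\Gamma):=\sum_Dy(\Gamma-D)=\sum_Fy^\vee(\Gamma/F).
\end{equation}
For the complete graph, this is the identity on which \cite{B} rests; see also \cite[Prop.~4.1]{St}. By inclusion and exclusion,
\begin{equation}\label{inv}
y(\Gamma)=\sum_D(-1)^{|D|}\pi(\Gamma-D),\qquad y^0(\Gamma)=\sum_F(-1)^{|F|}y(\Gamma/F).
\end{equation}

More generally, let $H\subset\F_q^E$ be a subspace of dimension $d$ defined over $\F_p$. Each $A\in\F_q^E$ gives a form $A(x,x')=\sum A_ex_ex'_e$ on $H$. Let $y(H)$ be the number of $A$ for which this form is nondegenerate. For a connected graph, the space of cycles ($d=\ell$) gives $y(\Gamma)$ and the space of coboundaries ($d=n-1$) gives $y^\vee(\Gamma)$ \cite{BEK}. Write $\Mat$ for the $2\times2$ matrices over $\F_q$, with matrix units $E_{ij}$, and set
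$$Z(H)=\#\{x\in H\otimes\Mat\ :\ \det x_e=0\text{ for all }e\in E\}.$$

The group $GL_2\times GL_2$ acts on $\Mat$ by $\xi\mapsto\sigma\xi\tau^{-1}$. Let $U\subset GL_2(\F_q)$ be the upper unitriangular subgroup. Call a subspace of $\Mat$ {\it isotropic} if $\det$ vanishes on it. There are $(q+1)^2$ isotropic lines and $2(q+1)$ isotropic planes, and each such line lies in two such planes. So the number of linear maps $\F_q^j\to\Mat$ with isotropic image is
\begin{equation}\label{iso}
1+(q+1)^2(q^j-1)+2(q+1)(q^j-1)(q^j-q).
\end{equation}
This is divisible by $q$ if $j\ge1$ and by $q^2$ if $j\ge2$.

\begin{lem}\label{free}
Suppose a subspace of $\Mat$ is spanned by singular matrices and is fixed pointwise by some $(\sigma,\tau)\ne(1,1)$ in $U\times U$. Then it is isotropic.
\end{lem}
\begin{proof}
If $\sigma=1$ or $\tau=1$, all fixed matrices are singular. Otherwise $\sigma=1+sE_{12}$ and $\tau=1+tE_{12}$ with $st\neq0$. A fixed $\xi$ has $\xi_{21}=0$ and $s\xi_{22}=t\xi_{11}$, so if it is singular it is a multiple of $E_{12}$.
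\end{proof}

For graphs, the congruences in the next lemma belong to the known theory of the $c_2$ invariant \cite{S,BS,BSY,D2}. We give a proof which treats cycles and coboundaries together.

\begin{lem}\label{cong}
(i) If $d\le2$, then $y(H)$ is a polynomial in $q$.

(ii) If $N\ge d+2$, then $q^2\mid y(H)$ and $y(H)\equiv q^{N-2d}Z(H)\bmod q^3$.

(iii) If $N>2d\ge4$, then $q^3\mid y(H)$.

(iv) If $N=2d\ge6$, and one coordinate is a multiple (possibly zero) of another on $H$, then $q^3\mid y(H)$.
\end{lem}
\begin{proof}
(i) In a suitable basis, the squares $x_e^2$ span either all the symmetric forms on $H$ or the diagonal ones. In both cases the count is a polynomial.

(ii) Let $c(A)$ be the corank of $A$ on $H$ and $M(z)=\sum_Az^{c(A)}$, so that $y(H)=M(0)$. Let $\psi$ be a nontrivial additive character of $\F_q$. Diagonalizing $A$, we find
$$\sum_{x,x'\in H}\psi(A(x,x'))=q^{d+c(A)},\qquad \sum_{x\in H\otimes\F_{q^2}}\psi(A(x,\bar x))=(-q)^{d+c(A)}.$$
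Summing over $A$ shows that $q^{N-d}$ divides $M(q)$ and $M(-q)$. Summing the square of the first identity gives $M(q^2)=q^{N-2d}Z(H)$. Both claims now follow from
\begin{align*}
2M(0)&\equiv M(q)+M(-q)\bmod q^2,\\
(1-q)M(0)&\equiv M(q^2)-qM(q)\bmod q^3.
\end{align*}

(iii) A point counted by $Z(H)$ is a linear map $H^\vee\to\Mat$ whose image is spanned by singular matrices. By Lemma \ref{free}, $U\times U$ acts freely on those with nonisotropic image. The others are counted by \eqref{iso}. Hence $q^2\mid Z(H)$, and (ii) applies.

(iv) Forgetting the redundant coordinate divides $y(H)$ by $q$. Since $N-1\ge d+2$, the quotient is divisible by $q^2$.
\end{proof}

\section{The Grothendieck Group and Frobenius}

For each $p$ fix an embedding $\overline\Q\subset\overline\Q_p$. By a {\it unit} we mean an algebraic number of $p$-adic absolute value $1$. A {\it counting function} is a $\Q[q,q^{-1}]$-linear combination of functions $\#V=\#V(\F_q)$, with $V$ of finite type over $\F_p$. By the trace formula it has a unique finite expansion
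$$f(p^r)=\sum_{\alpha\in\overline\Q^\times}m_\alpha(f)\,\alpha^r.$$
For $f=\#V$ the $m_\alpha$ are integers, and the $\alpha$ that occur are algebraic integers. If $V$ comes from a fixed scheme of finite type over $\Z$, then $\sum|m_\alpha|$ is bounded independently of $p$, because the Betti numbers of the fibres are bounded.

\begin{lem}\label{slope}
(i) If $f$ is an integer-valued counting function and $q^j\mid f$, then $m_\alpha(f)=0$ whenever $|\alpha|_p>p^{-j}$.

(ii) If $V$ is smooth and affine of pure dimension $\delta$, then $(-1)^\delta m_u(\#V)\ge0$ for every unit $u$.
\end{lem}
\begin{proof}
(i) The series $\sum_{r\geq1}f(p^r)t^r=\sum m_\alpha\,\alpha t/(1-\alpha t)$ converges for $|t|_p<p^j$, so it has no pole there.

(ii) By Artin vanishing and duality, $H^i_c(V)=0$ for $i<\delta$. By Deligne's theorem \cite[5.2.2]{De}, the Frobenius eigenvalues on $H^i_c(V)$ are divisible by $p^{i-\delta}$ for $i\ge\delta$. So units occur only in degree $\delta$.
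\end{proof}

An identity in $K_0(Var_k)$ gives information only at large primes, so we pass to a limit. Let $p_i\to\infty$ be odd primes, and let $u_i$ be a $p_i$-adic unit which is not a root of unity. These will be chosen in Section 5. Fix a nonprincipal ultrafilter on the indices $i$. For a counting function $f$ built from schemes over $\Z$, put
\begin{equation}\label{mu}
\mu(f)=\lim_i\ \sum_{\zeta}m_{p_i^2\zeta u_i}(f),
\end{equation}
where $\zeta$ runs over the roots of unity and the $i$-th term is computed at $p_i$. The terms take only finitely many values, so the limit along the ultrafilter exists. It is linear in $f$, and it is an integer if $f=\#V$.

\begin{lem}\label{test}
If $\sum w_\Gamma[X_\Gamma]$ is Tate, then $\mu(q^j\sum w_\Gamma y(\Gamma))=0$ for all $j\in\Z$. The same holds with $X^0_\Gamma$ and $y^0(\Gamma)$.
\end{lem}
\begin{proof}
After clearing denominators, the hypothesis follows from finitely many isomorphisms and decompositions of varieties. These are defined over a finitely generated subring of $k$, which has a finite residue field of characteristic $p$ for almost all $p$. For such $p$ there is therefore an $r_0$ such that $\sum w_\Gamma\#X_\Gamma$ agrees with a polynomial in $q$ when $r_0\mid r$. The same is true of $\sum w_\Gamma y(\Gamma)$, since $y(\Gamma)+(q-1)\#X_\Gamma$ is a polynomial. Restricting to $r_0\mid r$ only merges numbers $\alpha$ whose ratio is a root of unity, and no $p_i^2\zeta u_i$ is a power of $p_i$ times a root of unity. So almost all terms in \eqref{mu} vanish. The argument for $X^0_\Gamma$ is identical.
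\end{proof}

\section{Positivity and Duality}

Suppose $N=2d\ge6$. Suppose also that there are three coordinates with $x_1,x_2$ independent on $H$ and $x_3=x_1-x_2$. Signs of coordinates do not affect $y(H)$, so this covers a triangle in the case of coboundaries. In the case of cycles it covers a trivalent vertex of a $3$-edge-connected graph.

Put $E'=E-\{1,2,3\}$. For singular matrices $\xi,\eta$, let $\Phi(\xi,\eta)$ count the $x\in H\otimes\Mat$ with $x_1=\xi$, $x_2=\eta$ and $\det x_e=0$ for all $e\in E'$. This function is constant on orbits of $GL_2\times GL_2$. Put $\phi=\Phi(E_{11},E_{22})$. The next result is a version of the trivalent vertex formula of \cite{S,BS}.

\begin{prop}\label{three}
There is a hypersurface complement $V\subset\A^{2d-3}$, possibly empty, such that
$$y(H)\equiv-q^2\phi\equiv-q^2\,\#V\mod q^3.$$
In particular $m_{p^2u}(y(H))\ge0$ for every unit $u$.
\end{prop}
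\begin{proof}
The pairs of singular matrices with $\det(\xi-\eta)\ne0$ form the orbit of $(E_{11},E_{22})$, which has $q^2(q^2-1)^2$ elements. If $H'$ is obtained from $H$ by forgetting $x_3$, then
$$Z(H')=Z(H)+q^2(q^2-1)^2\phi.$$
Lemma \ref{cong}(ii) gives $q^3\mid Z(H')$ and $y(H)\equiv Z(H)\bmod q^3$. This proves the first congruence.

Let $H_0=\{x\in H:x_1=x_2=0\}\subset\F_q^{E'}$. Choose $h_1,h_2\in H$, defined over $\F_p$, with $x_i(h_j)=\delta_{ij}$. Then
$$q^{2d-3}\phi=\sum_{A\in\F_q^{E'}}\ \sum_{a,b,a',b'}\psi\big(A(a,b)-A(a',b')\big),$$
where $a\in h_1+H_0$, $b\in h_2+H_0$ and $a',b'\in H_0$. Let $c$ be the corank of $A$ on $H_0$. The sum over $a',b'$ is $q^{d-2+c}$. The sum over $b$ is $q^{d-2}\psi(A(a,h_2))$ if $A(a,H_0)=0$, and zero otherwise. The $a$ with $A(a,H_0)=0$ form an affine space of dimension $c$ or the empty set, so the sum over $a$ is divisible by $q^c$ in $\Z[e^{2\pi i/p}]$. Thus the terms with $c>0$ contribute a multiple of $q^2$ to $q\phi$.

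If $c=0$ there is just one such $a$, and $A(a,h_2)=f_1(A)/f_0(A)$. Here $f_0$ is the discriminant of $A$ on $H_0$, and $f_1$ is the determinant obtained by bordering it with $h_1$ and $h_2$. The ratio is homogeneous of degree $1$. Taking $V=\{f_0f_1\neq0\}$ and summing along lines through the origin, we get
$$q\phi\equiv\sum_{f_0\neq0}\psi(f_1/f_0)=y(H_0)-\frac{q}{q-1}\,\#V\mod q^2.$$
By Lemma \ref{cong}(ii), $q^2\mid y(H_0)$. Hence $\phi\equiv\#V\bmod q$. The last assertion follows from Lemma \ref{slope}, since $2d-3$ is odd.
\end{proof}

\begin{thm}\label{sign}
Let $u\ne1$ be a unit, and write $m=m_{p^2u}$.

(i) If $\gamma$ is log-divergent, then $m(y(\gamma))=m(y^\vee(\gamma))\ge0$. Call this integer $m(\gamma)$. If it is nonzero, then $\gamma$ is simple and $3$-edge-connected, has at least four vertices, and has no cut vertex.

(ii) For every connected graph $\Gamma$,
$$m(y(\Gamma))=(-1)^N\sum_{D}m(\Gamma-D),\qquad m(y^0(\Gamma))=(-1)^N\sum_{F,D}m(\Gamma/F-D),$$
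where the sums are restricted to the terms in which the graph is log-divergent.
\end{thm}
\begin{proof}
The functional $m$ kills polynomials in $q$ and, by Lemma \ref{slope}, multiples of $q^3$. So Lemma \ref{cong}(i),(iii) shows that $m(y(H))=0$ whenever $N>2d$.

We apply this to the two expressions \eqref{pi} for $\pi(\Gamma)$. If $N>2\ell$, every connected $\Gamma-D$ satisfies the same inequality, and so $m(\pi(\Gamma))=0$. If $N<2\ell$, then $N>2(n-1)$. Every $\Gamma/F$ satisfies this inequality too, and again $m(\pi(\Gamma))=0$. If $N=2\ell$, only the terms $D=\emptyset$ and $F=\emptyset$ survive, so
$$m(\pi(\Gamma))=m(y(\Gamma))=m(y^\vee(\Gamma)).$$
Part (ii) now follows from \eqref{inv}, since a log-divergent graph has an even number of edges.

Suppose $m(\gamma)\ne0$. By Lemma \ref{cong}(i), $\gamma$ has at least three loops, hence at least four vertices. Lemma \ref{cong}(iv) for cycles shows that $\gamma$ is $3$-edge-connected. For coboundaries it shows that $\gamma$ is simple. A cut vertex would split $\gamma$ into two graphs with at least three vertices each. Then $y(\gamma)$ would be a product of two multiples of $q^2$, which is impossible. Finally, the average valence is less than $4$, so $\gamma$ has a trivalent vertex, and Proposition \ref{three} gives $m(\gamma)>0$.
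\end{proof}

Summing over roots of unity and passing to the limit, we see that the theorem also holds with $\mu$ in place of $m$. We write $\mu(\gamma)=\mu(y(\gamma))$ for log-divergent $\gamma$.

\section{Log-Divergent Graphs}

We need a supply of graphs with $\mu(\gamma)>0$. They will all be made from one example of Brown and Schnetz \cite{BS}. Let $G_8$ be the graph on $\{1,\dotsc,9\}$ with edges
$$34,\,14,\,13,\,12,\,27,\,25,\,58,\,78,\,89,\,59,\,49,\,47,\,35,\,36,\,67,\,69.$$
It is a simple four-point graph with $8$ loops. The vertex $1$ is trivalent, and $134$ and $589$ are triangles. The main counterexample of \cite{BS} states that
\begin{equation}\label{K3}
y(G_8)\equiv p^2a_p^2\mod p^3\qquad(q=p).
\end{equation}
Here $a_p$ is the trace of Frobenius of the elliptic curve $y^2+xy=x^3-x^2-2x-1$, which has complex multiplication by $\Q(\sqrt{-7})$.

\begin{lem}\label{unit}
For infinitely many $p$ there is a unit $u$, not a root of unity, with $m_{p^2u}(G_8)>0$.
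\end{lem}
\begin{proof}
By Lemma \ref{slope}(i), $y(G_8)/p^2$ is congruent to $b=\sum_um_{p^2u}(y(G_8))\,u$ modulo the maximal ideal of $\overline\Z_p$, the sum being over units. Suppose only roots of unity occur. The multiplicities are Galois invariant, so $b\in\Z$, and $|b|$ is bounded independently of $p$. By \eqref{K3} and the Hasse bound, $a_p^2-b=jp$ with $j$ bounded.

If $p$ splits in $\Q(\sqrt{-7})$, then $4p=a_p^2+7b_p^2$ for an integer $b_p$. For $j\ne0$, the prime $p$ is determined by $a_p,b,j$. For $j=0$, $a_p$ is bounded and $p$ is determined by $a_p,b_p$. So this happens for only $O(\sqrt x)$ split primes $p\le x$, whereas the split primes have density $1/2$. At the remaining ones some $u$ of infinite order occurs, and its multiplicity is positive by Theorem \ref{sign}.
\end{proof}

From now on the $(p_i,u_i)$ in \eqref{mu} are the pairs given by this lemma. We write $\mu_s$ for the functional obtained from $(p_i,u_i^s)$, $s\geq1$. Everything proved for $\mu$ in Sections 3 and 4 applies to $\mu_s$.

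Let $\gamma_1,\gamma_2$ be simple log-divergent graphs, each with a triangle labelled $a,b,c$. Identify the two triangles and then delete the edge $bc$. The result $\gamma_1*\gamma_2$ is again simple and log-divergent. In the group ring of the units, put $\kappa(\gamma)=\sum_um_{p^2u}(y^\vee(\gamma))[u]$. For $\gamma_2=K_4$, the following lemma is a case of the double triangle invariance in \cite{BS}.

\begin{lem}\label{glue}
If $\gamma_1$ has at least five vertices and $\gamma_2$ at least four, then $\kappa(\gamma_1*\gamma_2)=\kappa(\gamma_1)\kappa(\gamma_2)$.
\end{lem}
\begin{proof}
For coboundaries, $Z$ counts the ways to place the vertices in $\Mat$, with $a$ at $0$, so that the difference along every edge is singular. Put $b$ at $\xi$ and $c$ at $\eta$. In the notation of Section 4, Lemma \ref{cong}(ii) gives
$$y^\vee(\gamma_1*\gamma_2)\equiv\sum_{\xi,\eta\text{ singular}}\Phi_1(\xi,\eta)\Phi_2(\xi,\eta)\mod q^3.$$
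The pairs with $\det(\xi-\eta)\ne0$ contribute $q^2\phi_1\phi_2$ modulo $q^3$. The other pairs span an isotropic subspace $J$, and we claim that they contribute $0$. Let $j_1\ge2$ and $j_2\ge1$ be the numbers of vertices of $\gamma_1,\gamma_2$ outside the triangle. The span of any placement is spanned by singular matrices, since $\gamma_i-bc$ is connected. So Lemma \ref{free} applies to it.

If $\dim J=2$, we may assume $J$ is the fixed space of $U\times1$ or of $1\times U$. This group acts freely on the placements with nonisotropic span, and there are $q^{2j_i}$ others. So $q\mid\Phi_i$ for $i=1,2$. Moreover the orbit of $(\xi,\eta)$ has $(q+1)|GL_2(\F_q)|$ elements, a multiple of $q$.

If $\dim J\le1$, we may assume $J\subset\F_qE_{12}$. Now all of $U\times U$ acts freely on the placements with nonisotropic span. The number of others is $2q^{2j_i}-q^{j_i}$ if $J\ne0$, and is given by \eqref{iso} if $J=0$. So $q^2\mid\Phi_1$ and $q\mid\Phi_2$. This proves the claim.

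By Proposition \ref{three}, $y^\vee(\gamma_1*\gamma_2)\equiv q^2\,\#V_1\,\#V_2$ and $y^\vee(\gamma_i)\equiv-q^2\,\#V_i$ modulo $q^3$. Now use Lemma \ref{slope}(i), and the fact that a product of two algebraic integers is a $p$-adic unit only if both factors are.
\end{proof}

\begin{prop}\label{examples}
(i) For every $\ell\ge8$ there is a simple four-point graph $G_\ell$ with $\ell$ loops and $\mu(G_\ell)>0$.

(ii) Let $n_s$ be the least number of vertices of a log-divergent graph with $\mu_s(\gamma)>0$. Then $n_s$ is finite, and $n_s\to\infty$ as $s\to\infty$.
\end{prop}
\begin{proof}
(i) The number $y^\vee(K_4)$ of invertible symmetric $3\times3$ matrices is $q^2(q-1)(q^3-1)$, so $\kappa(K_4)=[1]$. Suppose $G_\ell$ has a triangle $abc$ with $a$ trivalent, as $G_8$ does. Put $G_{\ell+1}=G_\ell*K_4$. This amounts to subdividing $bc$ and joining the new vertex to $a$. Valences remain at most $4$, and the new vertex is trivalent and lies on a triangle. By induction $\kappa(G_\ell)=\kappa(G_8)$.

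(ii) Since $G_8$ has two disjoint triangles, we can glue $s$ copies of it in a chain. The result has $\kappa=\kappa(G_8)^s$. The coefficients of $\kappa(G_8)$ are nonnegative by Proposition \ref{three}, so $[u_i^s]$ occurs in this power. Thus $n_s$ is finite. On the other hand, the number of eigenvalues of a fixed graph is bounded independently of $p$, and the $u_i^s$ are distinct modulo roots of unity. So a fixed $\gamma$ has $\mu_s(\gamma)>0$ for only finitely many $s$.
\end{proof}

For Theorem \ref{B}(i) we also have to control symmetry factors. The idea of separating the terms of a sum over graphs by the powers of a prime in $|\Aut\Gamma|$ is due to Smillie and Vogtmann \cite{SV}.

\begin{lem}\label{aut}
Let $\gamma$ be log-divergent with $\mu_s(\gamma)>0$ and with $n>n_s$ vertices. For every prime $\lambda>2n_s$,
$$v_\lambda(|\Aut\gamma|)\le v_\lambda\big((n-n_s-1)!\big).$$
\end{lem}
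\begin{proof}
The graph $\gamma$ has the properties listed in Theorem \ref{sign}(i). It is not a wheel, since wheels have polynomial point counts \cite[\S5]{BS}. Also $n_s\ge4$, so $\lambda\ge11$.

Let $P$ be a Sylow $\lambda$-subgroup of $\Aut\gamma$. Say it fixes $z$ vertices, and write $n=z+\lambda b$. If $z>n_s$ the assertion is clear. So suppose that $z\le n_s$, whence $b\ge1$, and that the assertion fails. Put $v=v_\lambda(b)$. Since $n-n_s-1\ge\lambda(b-1)$, the group $P$ has index at most $\lambda^v$ in a Sylow subgroup of the symmetric group on the $\lambda b$ moving vertices. That Sylow subgroup contains a group $\F_\lambda^b$ generated by disjoint $\lambda$-cycles, whose supports we call blocks. The subspace $K=P\cap\F_\lambda^b$ has codimension at most $v$.

Call a block {\it free} if its coordinate, as a linear form on $K$, is nonzero and is not a multiple of another coordinate. If $b'$ blocks are not free, their coordinates span a space of dimension at most $b'/2$. Hence $b'\le2v$.

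Consider a free block. For each vertex outside it, some element of $K$ fixes that vertex and rotates the block. So each outside vertex is adjacent to all of the block or to none of it. Let $j$ be the number of outside neighbours. The block itself spans a circulant graph, of even valence $2c$. If $j\le1$, the absence of a cut vertex forces $n=\lambda+j$. Then $(c+j)\lambda=2n-2$ gives $c=j=1$, and $\gamma$ is a wheel. So $j\ge2$. Since $2c+j\ge3$, we get $c+j\ge3$.

Now divide each edge equally among the free blocks it meets. A free block adjacent to no other free block receives $(c+j)\lambda\ge3\lambda$ edges. Any other free block receives at least $\lambda^2/2\ge3\lambda$. Therefore
$$3\lambda(b-2v)\le N=2\lambda b+2z-2<2\lambda b+\lambda.$$
This gives $b\le6v$, contradicting $b\ge\lambda^v>6v$.
\end{proof}

\section{The Main Theorems}

\begin{proof}[Proof of Theorem \ref{A}]
Let $Y_{n,\ell}=\sum y(\Gamma)$, summed over the graphs in $S_{n,\ell}$. Let $C_n=\sum\mu(\gamma)$, summed over the simple log-divergent graphs on $\{1,\dotsc,n\}$. For $n\ge9$ we have $C_n>0$, because every term is nonnegative and $G_{n-1}$ occurs. Each $\gamma$ omits $R=\binom{n-1}{2}-(n-1)$ edges of the complete graph. Theorem \ref{sign}(ii) therefore gives
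\begin{equation}\label{binom}
\sum_\ell t^\ell\mu(Y_{n,\ell})=C_n\,t^{n-1}(1-t)^R.
\end{equation}
By Lemma \ref{test}, this proves (ii) and the ``only if'' part of (i). For $t=0$ only trees contribute, and the sum is zero. The case $t=1$ is Bloch's theorem.

For (iv), all the numbers $\mu(y^0(\Gamma))$ in the sum have the sign $(-1)^{n+\ell-1}$ or vanish, so it is enough to find one which is nonzero. If $n\le\ell+1$, add edges to $G_{n-1}$. If $n>\ell+1$, subdivide an edge of $G_\ell$ repeatedly.

For (iii) we reduce graphs to their kernels, as in Wright's enumeration \cite{W}. Fix $\ell\ge8$ and put $\nu(\Gamma)=\mu(q^{2\ell-N}y(\Gamma))$. Subdividing an edge or attaching a pendant edge multiplies $y$ by $q$, and so preserves $\nu$. Let $f(n)$ be the sum of $\nu(\Gamma)$ over the graphs in $S_{n,\ell}$. If $S_{n,\ell}$ is Tate then $f(n)=0$, while $f(\ell+1)=C_{\ell+1}\ne0$.

Let $h(j)$ be the part of the sum $f(j)$ coming from graphs with all valences at least $2$. There are $jn^{n-j-1}$ forests on $n$ labelled vertices with $j$ prescribed roots. Hence
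\begin{equation}\label{wright}
\frac{f(n)}{n^{n-1}}=\sum_{j\ge1}\frac{h(j)}{(j-1)!}\prod_{i=1}^{j-1}\Big(1-\frac in\Big).
\end{equation}
Suppressing the vertices of valence $2$ gives
$$\frac{h(j)}{j!}=\sum_{K\in\sG_\ell}\frac{\nu(K)\,s_K(j)}{|\Aut K|},$$
where $s_K(j)$ counts the ways to assign numbers of new vertices to the edges of $K$ so as to obtain a simple graph with $j$ vertices. Simplicity depends only on whether each edge receives $0$, $1$, or at least $2$ vertices. So $s_K(j)$, and with it $h(j)/(j-1)!$, is a polynomial in $j$ for large $j$.

If this last polynomial is nonzero, the coefficients in \eqref{wright} eventually have one sign and are bounded away from zero. The products lie in $[0,1]$ and tend to $1$ as $n\to\infty$, so the right side tends to $\pm\infty$. If the polynomial is zero, the right side is a polynomial in $1/n$ which does not vanish at $n=\ell+1$. In either case $f(n)\ne0$ for large $n$.
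\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{sign}, a graph with $\mu_s(y(\Gamma))\ne0$ has a $3$-edge-connected spanning subgraph. So it is one-particle irreducible, and it makes no difference whether we impose this condition.

(ii) For $g<0$, each nonzero number $g^n\mu(y(\Gamma))$ has the sign $(-1)^{n+N}=(-1)^{\ell-1}$. The graph $G_\ell$ gives a nonzero term, and Lemma \ref{test} applies.

(iii) Take $\ell=n_s-1$. A graph with $\ell$ loops and more than $n_s$ vertices has no log-divergent spanning subgraph. A graph with fewer than $n_s$ vertices has none with $\mu_s>0$. So only log-divergent graphs contribute to $\mu_s(\sum w_\Gamma y(\Gamma))$, and the total is positive. By Proposition \ref{examples}(ii) this gives infinitely many $\ell$.

(iv) All the graphs are log-divergent, so all terms are nonnegative. For $\ell\ge8$ the term of $G_\ell$ is positive. This graph is primitive, since a four-point graph with a subdivergence has $q^3\mid y$ \cite{BSY}.

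For $\ell=7$, there is a primitive four-point graph $\gamma$ with $y(\gamma)\equiv\big(\frac{-3}{p}\big)p^2\bmod p^3$ at $q=p$; this is the graph with $c_2=-z_3$ in \cite{S,BS2}. Take a large prime $p\equiv2\bmod3$. If $u=1$ were the only unit that could have $m_{p^2u}(y(\gamma))\ne0$, its multiplicity would be a bounded nonnegative integer congruent to $-1$ modulo $p$. That is impossible, so $m_{p^2u}(\gamma)>0$ for some $u\ne1$, and this eigenvalue survives in the sum. But over $\Q$ a Tate class has a polynomial count at all powers of almost every prime.

(i) Let $\tau_s(\ell)$ be the value of $\mu_s$ on $\sum_{\sG_\ell}g^{n}y(\Gamma)/|\Aut\Gamma|$. We evaluate it by Theorem \ref{sign}(ii). Let $\gamma$ be log-divergent with $n\le\ell+1$ vertices and $\mu_s(\gamma)>0$. A graph with $\ell$ loops containing $\gamma$ as a spanning subgraph is obtained by adding $j=\ell+1-n$ edges, and it automatically lies in $\sG_\ell$. There are $n^{2j}$ ways to attach $j$ labelled oriented edges. Isomorphisms of the resulting pairs are given by a group of order $|\Aut\gamma|\,2^jj!$. Thus
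\begin{equation}\label{tau}
\tau_s(\ell)=\sum_{\gamma}\frac{\mu_s(\gamma)\,g^n}{|\Aut\gamma|}\cdot\frac{(-n^2/2)^{\ell+1-n}}{(\ell+1-n)!},
\end{equation}
summed over the isomorphism classes of such $\gamma$.

Let $c_s>0$ be the sum of $\mu_s(\gamma)/|\Aut\gamma|$ over the $\gamma$ with $n_s$ vertices. Put $L=\ell+1-n_s$, and assume $L>0$. Suppose $L$ is divisible by a prime $\lambda>2n_s$ at which $g$ and $c_s$ are units. Multiply \eqref{tau} by $L!$. The terms with $n=n_s$ add up to $c_sg^{n_s}(-n_s^2/2)^L$, which is a $\lambda$-adic unit. For $n>n_s$ we have
$$\frac{L!}{(\ell+1-n)!\,|\Aut\gamma|}=L\binom{L-1}{n-n_s-1}\frac{(n-n_s-1)!}{|\Aut\gamma|},$$
which is divisible by $\lambda$ by Lemma \ref{aut}. Hence $\tau_s(\ell)\ne0$.

Finally, choose $s,s'$ with $n_s\ne n_{s'}$. By P\'olya's theorem \cite{P}, the greatest prime factor of $(\ell+1-n_s)(\ell+1-n_{s'})$ tends to infinity with $\ell$. So for every large $\ell$ a suitable prime $\lambda$ exists for $s$ or for $s'$, and $T_\ell(g)$ is not Tate.
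\end{proof}

\end{document}
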